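\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\bi}{\mathbf i}

\begin{document}

\title[The Bohr radius of $\ell_p^n$ to second order]
{The Bohr radius of the unit ball of $\ell_p^n$ to second order,\\
via a degree-free Khintchine inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bohr radius; Khintchine inequality; Bohnenblust--Hille inequality}

\begin{abstract}
For $2\le p<\infty$, the Bohr radius $K_{n,p}$ of the unit ball of $\ell_p^n$ is shown to
satisfy $nK_{n,p}^2=\log n+O(\log\log\log n)$. Along the way we find the exact power of the
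degree in the Bohnenblust--Hille inequality on $\ell_p^n$ and in the unconditional constant
of the monomials, for degrees up to a power of $n$. The proofs rest on a Khintchine inequality
for slowly growing polynomials, whose constants involve neither the degree nor the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le p\le\infty$ and let $B$ be the unit ball of $\ell_p^n$. Its Bohr radius $K_{n,p}$ is
the largest $r$ for which
\[
\sup_{z\in rB}\sum_\alpha|a_\alpha z^\alpha|\le\sup_{z\in B}\Big|\sum_\alpha a_\alpha z^\alpha\Big|
\]
holds for every polynomial on $\CC^n$. The case $p=\infty$ of the polydisk was put forward by
Boas and Khavinson \cite{BK}. The order of $K_{n,\infty}$ was found in \cite{DFOOS}, and
Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} proved that $nK_{n,\infty}^2\sim\log n$.
For finite $p$, after the work of Aizenberg \cite{Aiz} and Boas \cite{Boas}, the order of
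$K_{n,p}$ was determined by Defant and Frerick \cite{DF}.

Pellegrino and Teixeira \cite[Theorem D]{PT} recently gave a remainder term for the polydisk.
Since $K_{n,p}\ge K_{n,\infty}$, their theorem and the random polynomials of \cite{Boas} yield
\begin{equation}\label{EQKNOWN}
nK_{n,p}^2=\log n+O(\log\log n)\qquad(2\le p\le\infty).
\end{equation}
Our first result identifies the coefficient of $\log\log n$ for every finite $p\geq2$: it is zero.

\begin{theorem}\label{THMBOHR}
There is an absolute constant $C$ such that, for $2\le p<\infty$ and $n\ge n_0(p)$,
\[
\log n-Cp\ \le\ nK_{n,p}^2\ \le\ \log n+\log\log\log n+C .
\]
\end{theorem}

The degrees which decide the Bohr radius are close to $\log n$. The loss of a power of the
degree in a coefficient inequality therefore costs a multiple of $\log\log n$, and to go beyond
\eqref{EQKNOWN} one cannot afford any such loss. The known losses come from comparing the
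$L^2$-norm on the torus $\TT^n$ with a smaller $L^q$-norm.
\begin{itemize}
\item A polynomial $g$ of degree $m$ satisfies $\|g\|_2\le2^{m/2}\|g\|_1$
(see \cite{Wei,Bay}), and products of linear forms show that the growth has to be exponential.
This leads to the bound $C^m$ of \cite{DFOOS} for the polynomial Bohnenblust--Hille constant.
\item Exponents $q$ close to $2$ bring that bound down to $\exp(O(\sqrt{m\log m}))$ in
\cite{BPS}, and repeated splitting of the degree brings it down to a power of $m$ in \cite{PT}.
\end{itemize}
We remove the degree from the comparison, and use instead the growth of $g$ away from the torus.
Here and below, $|w|$ is the Euclidean norm and $\|\cdot\|_q$ is the norm of $L^q(\TT^n)$.

\begin{theorem}\label{THMKHIN}
There is an absolute constant $C$ with the following property. Let $0<\delta<1$ and let $g$ be a
polynomial on $\CC^n$ such that
\begin{equation}\label{EQGROWTH}
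|g(z+w)|\le e^{\delta|w|}\qquad(z\in\TT^n,\ w\in\CC^n).
\end{equation}
Then
\[
\|g\|_2^{\,1+C/\log(1/\delta)}\le C\|g\|_1 .
\]
\end{theorem}

Thus the two norms are comparable as soon as $\|g\|_2$ is at least a fixed power of $\delta$.
Replacing the degree by a growth condition is a familiar idea in Remez inequalities for analytic
functions, and the closest precedent we know is the dimension-free inequality of Nazarov, Sodin
and Volberg \cite{NSV} on Euclidean balls. Their proof uses localization in convex sets. Ours
uses transport of measure.

To state the resulting coefficient inequality, we dilate the ball of $\ell_p^n$ so that its
boundary passes through the torus. Put
\[
\|z\|_{(p)}=\Big(\frac1n\sum_{j=1}^n|z_j|^p\Big)^{1/p},\qquad
U_p=\{z\in\CC^n;\ \|z\|_{(p)}\le1\},\qquad \|P\|_{U_p}=\sup_{U_p}|P| .
\]

\begin{theorem}\label{THMMIXED}
Let $2\le p<\infty$, $n\ge2$ and $1\le m\le n^{1/(2p)}$. For every polynomial $P$ on $\CC^n$ of
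degree at most $m$ and every $x\in U_p$,
\[
\sum_{j=1}^n|x_j|\,\|\partial_jP\|_2\le e^{Cp}\sqrt m\,\|P\|_{U_p},
\]
where $C$ is an absolute constant.
\end{theorem}

This is a mixed-norm inequality of Hardy--Littlewood type, and we shall see that the power
$\sqrt m$ is optimal. It is important for Theorem \ref{THMBOHR} that $P$ need not be homogeneous.

Two things are not proved here. First, the method needs $p<\infty$. In particular it does not
decide whether the classical Bohnenblust--Hille constants are bounded, and for the polydisk it
gives only the upper bound of Theorem \ref{THMBOHR}. Second, a factor $\sqrt{\log m}$ separates
our coefficient inequalities from the random examples. This factor is the source of the term
$\log\log\log n$.

Theorem \ref{THMKHIN} is proved in Section \ref{SECKHIN} and Theorem \ref{THMMIXED} in
Section \ref{SECMIXED}. Sections \ref{SECMULTI} and \ref{SECPOL} treat multilinear forms and
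homogeneous polynomials, and Section \ref{SECBOHR} contains the proof of Theorem \ref{THMBOHR}.
The letters $c$ and $C$ stand for positive absolute constants which may change from line to line.

\section{A Khintchine inequality without the degree}\label{SECKHIN}

We shall construct a random entire curve $\zeta:\CC\to\CC^n$ such that $\zeta(0)$ lies on the
torus and $\zeta(1)$ has density $|g|^2/\|g\|_2^2$ there. On average $|g(\zeta(\lambda))|$ will be
small for $\lambda\in[0,1/4]$, and it will stay under control on a large disk. The maximum
principle then bounds it at $\lambda=1$. The curve is built one coordinate at a time, as in
Knothe's rearrangement \cite{Kno} and Talagrand's proof of the transportation inequality \cite{Tal}.

Integrals over $\TT$ are taken with respect to normalized Haar measure. For a continuous
probability density $q$ on $\TT$, let $\Ent(q)=\int_\TT q\log q$. We use the standard inequalities
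\begin{equation}\label{EQPINSKER}
\tfrac12\|q-1\|_1^2\le\Ent(q)\le\|q-1\|_2^2
\end{equation}
and, for continuous real $u$,
\begin{equation}\label{EQGIBBS}
\int_\TT uq\le\log\int_\TT e^u+\Ent(q).
\end{equation}

\begin{lemma}\label{LEMONE}
Let $\rho\ge1$ and let $q$ be a continuous probability density on $\TT$. There is a random
entire function $\zeta$, with $|\zeta(\lambda)|\le e^{2\pi|\lambda|}$, such that:
\begin{itemize}
\item[(a)] $\zeta(0)$ and $\zeta(1)$ belong to $\TT$, and $\zeta(1)$ has density $q$;
\item[(b)] for $0\le\lambda\le1/4$ and every continuous subharmonic $u:\CC\to\mathbb R$,
\[
\EE\,u(\zeta(\lambda))\le\log\int_\TT e^u+\tfrac12\Ent(q);
\]
\item[(c)] for $|\lambda|\le\rho$, we have $\EE|\zeta(\lambda)-\zeta(0)|^2\le C\rho^4\Ent(q)$.
\end{itemize}
\end{lemma}

\begin{proof}
We move along an arc when $q$ is close to $1$, and along a chord otherwise. In both cases the
bound on $|\zeta(\lambda)|$ and property (a) are immediate from the definition.

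\smallskip
\emph{First case: $\Ent(q)\le\rho^{-2}$.} Regard $q$ as a density on $[0,1]$ by means of
$s\mapsto e^{2\pi is}$, and put
\[
\Phi(s)=\int_0^sq,\qquad\psi_\lambda(s)=(1-\lambda)\Phi(s)+\lambda s .
\]
Let $S$ be a random point of $[0,1]$ with density $q$, and let
$\zeta(\lambda)=\exp(2\pi i\psi_\lambda(S))$. By \eqref{EQPINSKER},
\[
|s-\Phi(s)|\le\tfrac12\|q-1\|_1\le\Ent(q)^{1/2}\le1/\rho .
\]
Hence $|\zeta(\lambda)-\zeta(0)|\le2\pi e^{2\pi}\rho\Ent(q)^{1/2}$ for $|\lambda|\le\rho$,
which gives (c).

Property (b) is an instance of McCann's displacement convexity \cite{McC}, and can be checked
directly. For $0\le\lambda\le1/4$, the $C^1$ function $\psi_\lambda$ increases from $0$ to $1$,
and $\psi_\lambda'=(1-\lambda)q+\lambda\ge q^{1-\lambda}$. A change of variable and Jensen's
inequality give
\[
\log\int_\TT e^u
=\log\int_0^1e^{u(\exp(2\pi i\psi_\lambda(s)))}\psi_\lambda'(s)\,ds
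\ge\log\EE\big[e^{u(\zeta(\lambda))}q(S)^{-\lambda}\big]
\ge\EE\,u(\zeta(\lambda))-\lambda\Ent(q).
\]

\smallskip
\emph{Second case: $\Ent(q)>\rho^{-2}$.} Let $X$ and $Y$ be independent points of $\TT$, with
$X$ uniform and $Y$ of density $q$, and let $\zeta(\lambda)=(1-\lambda)X+\lambda Y$.
For $|\lambda|\le\rho$,
\[
|\zeta(\lambda)-\zeta(0)|^2\le4\rho^2\le4\rho^4\Ent(q),
\]
which gives (c).

Now let $0\le\lambda\le1/4$ and let $\widetilde u$ be the harmonic extension of $u|_\TT$, so that
$u\le\widetilde u$ on $\overline\DD$. Given $Y$, the point $\zeta(\lambda)$ is uniform on a circle
which is centered at $\lambda Y$ and contained in $\overline\DD$. By the mean value property,
\[
\EE\,u(\zeta(\lambda))\le\EE\,\widetilde u(\lambda Y)=\int_\TT u\,q_\lambda ,
\]
where $q_\lambda$ is the convolution of $q$ with the Poisson kernel of parameter $\lambda$.
By \eqref{EQPINSKER},
\[
\Ent(q_\lambda)\le\sum_{k\ne0}\lambda^{2|k|}|\widehat q(k)|^2
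\le\frac{2\lambda^2}{1-\lambda^2}\|q-1\|_1^2\le\frac4{15}\Ent(q).
\]
Thus (b) follows from \eqref{EQGIBBS} applied to $q_\lambda$.
\end{proof}

In either case $\zeta$ can be written as a Borel function of $q$ and of two independent uniform
random variables. We may therefore apply the lemma conditionally, to a random density.

\begin{proof}[Proof of Theorem \ref{THMKHIN}]
Assume $g\ne0$. Since $|g|\le1$ on $\TT^n$, we have $\|g\|_2\le1$ and $\|g\|_2^2\le\|g\|_1$.
This proves the theorem for $\delta>1/4$, provided $C\ge\log4$. Let then $\delta\le1/4$, and set
\[
\rho=\delta^{-1/2}\ge2,\qquad\beta=\log\big(1/\|g\|_2^2\big)\ge0 .
\]
For $0\le k\le n$ and $z_1,\dots,z_k\in\CC$, put
\[
Q_k(z_1,\dots,z_k)=\frac1{\|g\|_2^2}\int_{\TT^{n-k}}|g(z_1,\dots,z_k,z')|^2\,dz' .
\]
Then $Q_0=1$, and the integral of $Q_k$ over $z_k\in\TT$ equals $Q_{k-1}$. Moreover $1+Q_k$ is the
squared norm of a polynomial with values in a Hilbert space, so $\log(1+Q_k)$ is continuous and
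plurisubharmonic.

We define random entire functions $\zeta_1,\dots,\zeta_n$ recursively, and write $Z_j=\zeta_j(1)$.
Given $\zeta_1,\dots,\zeta_{k-1}$, let $\zeta_k$ be produced by Lemma \ref{LEMONE}, with fresh
randomness, from the density
\[
q_k=\frac{Q_k(Z_1,\dots,Z_{k-1},\cdot)}{Q_{k-1}(Z_1,\dots,Z_{k-1})} .
\]
By induction $(Z_1,\dots,Z_k)$ has density $Q_k$ on $\TT^k$, so the denominators are almost surely
positive. Write $\zeta=(\zeta_1,\dots,\zeta_n)$ and $Z=\zeta(1)$. Since $Q_n(Z)=\prod_kq_k(Z_k)$,
\begin{equation}\label{EQCHAIN}
H:=\EE\log Q_n(Z)=\sum_{k=1}^n\EE\,\Ent(q_k),\qquad\text{and}\qquad0\le H\le\beta .
\end{equation}
It is enough to bound $H$, because Jensen's inequality gives
\begin{equation}\label{EQJENSEN}
\frac{\|g\|_1}{\|g\|_2}=\EE\,Q_n(Z)^{-1/2}\ge e^{-H/2}.
\end{equation}

Consider
\[
v(\lambda)=\EE\log\big(1+Q_n(\zeta(\lambda))\big).
\]
The curves $\zeta$ are uniformly bounded on compact sets, so $v$ is continuous and subharmonic on
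$\CC$. Clearly $v(1)\ge H$.

Let $0\le\lambda\le1/4$. Conditionally on $\zeta_1,\dots,\zeta_{k-1}$, apply (b) to the function
\[
u=\log\big(1+Q_k(\zeta_1(\lambda),\dots,\zeta_{k-1}(\lambda),\cdot)\big).
\]
Taking expectations, we obtain
\[
\EE\log\big(1+Q_k(\zeta_1(\lambda),\dots,\zeta_k(\lambda))\big)
\le\EE\log\big(1+Q_{k-1}(\zeta_1(\lambda),\dots,\zeta_{k-1}(\lambda))\big)+\tfrac12\EE\,\Ent(q_k).
\]
We sum over $k$ and use \eqref{EQCHAIN}:
\begin{equation}\label{EQSEGMENT}
v(\lambda)\le\log2+H/2\qquad(0\le\lambda\le1/4).
\end{equation}

Let now $|\lambda|=\rho$. By (c) and \eqref{EQCHAIN}, $\EE|\zeta(\lambda)-\zeta(0)|^2\le C\rho^4H$.
Since $\zeta(0)\in\TT^n$ and $\delta\rho^2=1$, hypothesis \eqref{EQGROWTH} gives
\begin{equation}\label{EQCIRCLE}
v(\lambda)\le\log2+\beta+2\delta\,\EE|\zeta(\lambda)-\zeta(0)|
\le\log2+\beta+C\sqrt H\le C_0(1+\beta),
\end{equation}
where $C_0$ is absolute.

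Let $G(\lambda)=\log|\tau+\sqrt{\tau^2-1}|$, where $\tau=8\lambda-1$, be the Green function of
$\CC\setminus[0,1/4]$ with pole at infinity. It vanishes on $[0,1/4]$ and satisfies $G(1)<3$.
On the circle $|\lambda|=\rho$ we have $G(\lambda)\ge\log|\tau|\ge\log\rho$.
By \eqref{EQSEGMENT} and \eqref{EQCIRCLE}, the inequality
\[
v(\lambda)\le\log2+\frac H2+C_0(1+\beta)\frac{G(\lambda)}{\log\rho}
\]
holds on the boundary of $\{|\lambda|<\rho\}\setminus[0,1/4]$. Its right-hand side is harmonic in
this domain, so it holds inside too. At $\lambda=1$ it yields
\[
\frac H2\le\log2+\frac{3C_0(1+\beta)}{\log\rho}\le C+C\,\frac{\log(1/\|g\|_2)}{\log(1/\delta)} .
\]
Together with \eqref{EQJENSEN}, this is the theorem.
\end{proof}

\begin{remark}
The order $1/\log(1/\delta)$ of the correction to the exponent cannot be improved. Take $d$
disjoint blocks of $N$ variables, and let $g$ be the product of the $d$ block averages.
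Then \eqref{EQGROWTH} holds with $\delta=\sqrt{d/N}$, and $\|g\|_2=N^{-d/2}$. As $N\to\infty$,
\[
\frac{\log(1/\|g\|_2)}{\log(1/\delta)}\longrightarrow d,\qquad
\frac{\|g\|_2}{\|g\|_1}\longrightarrow\Big(\frac2{\sqrt\pi}\Big)^d ,
\]
the second limit being a consequence of the central limit theorem.
\end{remark}

\section{The mixed inequality on $\ell_p^n$}\label{SECMIXED}

If $P$ has degree at most $m$, the maximum principle applied to $t\mapsto t^mP(z/t)$ shows that
\begin{equation}\label{EQBW}
|P(z)|\le\max(1,\|z\|_{(p)})^m\,\|P\|_{U_p}\qquad(z\in\CC^n).
\end{equation}
We first use the curvature of $U_p$ to estimate the gradient of $P$ at a point of the torus.

\begin{lemma}\label{LEMGRAD}
Let $2\le p<\infty$, $m\ge1$, and let $P$ have degree at most $m$, with $\|P\|_{U_p}\le1$.
For $x\in U_p$ and $z\in\TT^n$,
\[
\sum_j|x_j|\,|\partial_jP(z)|\le4\sqrt{pm}+\Big|\sum_jz_j\partial_jP(z)\Big| .
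\]
\end{lemma}

\begin{proof}
We need the $2$-smoothness of $\ell_p$ (see \cite{BCL}) in the following form:
\begin{equation}\label{EQSMOOTH}
\|z+w\|_{(p)}^2\le1+(p-1)\|w\|_{(p)}^2\qquad\text{whenever }\sum_jw_j\overline{z_j}=0 .
\end{equation}
To check it, let $N(s)=\|z+sw\|_{(p)}^p$ for real $s$. This function is convex and $C^2$, with
$N(0)=1$ and $N'(0)=0$; in particular $N\ge1$. H\"older's inequality gives
$N''\le p(p-1)N^{1-2/p}\|w\|_{(p)}^2$. Hence $(N^{2/p})''\le2(p-1)\|w\|_{(p)}^2$, and
\eqref{EQSMOOTH} follows.

Choose $\xi\in\CC^n$ with $|\xi_j|=|x_j|$ and $\xi_j\partial_jP(z)\ge0$ for every $j$. Write
\[
\xi=\gamma z+y,\qquad\gamma=\frac1n\sum_j\xi_j\overline{z_j} .
\]
Then $|\gamma|\le1$, $\|y\|_{(p)}\le2$ and $\sum_jy_j\overline{z_j}=0$. By \eqref{EQBW} and
\eqref{EQSMOOTH},
\[
|P(z+ty)|\le\exp(2pm|t|^2)\qquad(t\in\CC).
\]
Cauchy's estimate on the circle $|t|=1/(2\sqrt{pm})$ gives
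$|\sum_jy_j\partial_jP(z)|\le2\sqrt{epm}\le4\sqrt{pm}$. Adding the contribution of $\gamma z$
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMMIXED}]
Assume $\|P\|_{U_p}=1$, and let $\delta=n^{-1/(2p)}<1$. Since $p\ge2$, we have
$\|w\|_{(p)}\le n^{-1/p}|w|$. Since $mn^{-1/p}\le\delta$, inequality \eqref{EQBW} gives
\[
|P(z+w)|\le\big(1+n^{-1/p}|w|\big)^m\le e^{\delta|w|}\qquad(z\in\TT^n,\ w\in\CC^n).
\]
By Cauchy's estimate on circles of radius $1/\delta$,
\begin{equation}\label{EQNABLA}
|\nabla P(z+w)|\le e\delta\,e^{\delta|w|}.
\end{equation}
In particular Theorem \ref{THMKHIN} applies to $g=\partial_jP/e$. If $\|g\|_2\ge1/n$, then
$\|g\|_2^{-1/\log(1/\delta)}\le e^{2p}$. So in all cases
\[
\|\partial_jP\|_2\le e^{Cp}\|\partial_jP\|_1+\frac en .
\]
We multiply by $|x_j|$ and sum over $j$. Using $\sum_j|x_j|\le n$ and Lemma \ref{LEMGRAD}, we get
\[
\sum_j|x_j|\,\|\partial_jP\|_2\le e^{Cp}\Big(4\sqrt{pm}+\Big\|\sum_jz_j\partial_jP\Big\|_2\Big)+e .
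\]
Finally, write $P=\sum_\alpha a_\alpha z^\alpha$. By \eqref{EQNABLA} with $w=0$,
\[
\Big\|\sum_jz_j\partial_jP\Big\|_2^2=\sum_\alpha|\alpha|^2|a_\alpha|^2
\le m\sum_\alpha\sum_j\alpha_j^2|a_\alpha|^2=m\int_{\TT^n}|\nabla P|^2\le e^2m .
\]
The theorem follows after enlarging $C$.
\end{proof}

\section{The multilinear Bohnenblust--Hille inequality on $\ell_p^n$}\label{SECMULTI}

All our examples come from the Kahane--Salem--Zygmund inequality on the Euclidean ball
(compare \cite{Boas}). We include the usual proof.

\begin{lemma}\label{LEMKSZ}
Let $m\ge1$ and suppose that $\sum_{|\alpha|\le m}|c_\alpha z^\alpha|^2\le\sigma^2$ on
$U_2\subset\CC^n$. There are signs $\varepsilon_\alpha$ such that
\[
\Big\|\sum_{|\alpha|\le m}\varepsilon_\alpha c_\alpha z^\alpha\Big\|_{U_2}\le C\sigma\sqrt{n\log(2m)} .
\]
\end{lemma}

\begin{proof}
By \eqref{EQBW} and Cauchy's estimate, a polynomial $P$ of degree at most $m$ is Lipschitz on $U_2$
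for the norm $\|\cdot\|_{(2)}$, with constant $em\|P\|_{U_2}$. Hence $\|P\|_{U_2}$ is at most twice
the maximum of $|P|$ on a $1/(2em)$-net of $U_2$. There is such a net with at most $(1+4em)^{2n}$
points. For random signs, Hoeffding's inequality gives
$\mathbb P(|P(z)|>s\sigma)\le4e^{-s^2/4}$ at each of them, and a union bound concludes.
\end{proof}

For an $m$-linear form $T=\sum_\bi a_\bi z^{(1)}_{i_1}\cdots z^{(m)}_{i_m}$ on $\CC^n$, let
$\|T\|_{\ell_p}$ be its norm on $\ell_p^n\times\dots\times\ell_p^n$. Denote by $B_p(m,n)$ the best
constant in
\[
\Big(\sum_\bi|a_\bi|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}\le B_p(m,n)\,n^{m/p}\,\|T\|_{\ell_p}.
\]
The norm of $T$ on $\ell_\infty^n$ is at most $n^{m/p}\|T\|_{\ell_p}$. So the multilinear estimate
of \cite{BPS} gives $B_p(m,n)\le Cm^{0.22}$. In fact these constants decay.

\begin{corollary}\label{CORMULTI}
For $2\le p<\infty$ and $2\le m\le n^{1/(2p)}$,
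\[
\frac c{\sqrt{m\log m}}\le B_p(m,n)\le\frac{e^{Cp}}{\sqrt m} .
\]
\end{corollary}

\begin{proof}
View $T$ as a polynomial of degree $m$ in $nm$ variables. By the arithmetic--geometric mean
inequality, its supremum on $U_p\subset\CC^{nm}$ equals $n^{m/p}\|T\|_{\ell_p}$. Let
$\partial_{k,i}$ be the derivative with respect to $z_i^{(k)}$. Blei's inequality
(\cite{Blei}; see also \cite[Section 2]{BPS}) states that
\[
\Big(\sum_\bi|a_\bi|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}
\le\prod_{k=1}^m\Big(\sum_{i=1}^n\|\partial_{k,i}T\|_2\Big)^{1/m}.
\]
The right-hand side is at most $\frac1m\sum_{k,i}\|\partial_{k,i}T\|_2$. The upper bound now follows
from Theorem \ref{THMMIXED} with $x=(1,\dots,1)$.

For the lower bound, note that $\prod_k|z^{(k)}|^2\le n^m$ on $U_2\subset\CC^{nm}$, and that
$U_p\subset U_2$. Lemma \ref{LEMKSZ} provides a form with coefficients $\pm1$ such that
\[
n^{m/p}\|T\|_{\ell_p}\le Cn^{\frac{m+1}2}\sqrt{m\log m}.
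\]
The $\ell_{2m/(m+1)}$-norm of its coefficients is $n^{(m+1)/2}$.
\end{proof}

The proof also shows that $\sqrt m$ cannot be replaced by a smaller power of $m$ in
Theorem \ref{THMMIXED}.

\section{The unconditional constant of the monomials}\label{SECPOL}

Let $\chi_p(m,n)$ be the least constant such that
\[
\sup_{z\in U_p}\sum_{|\alpha|=m}|a_\alpha z^\alpha|
\le\chi_p(m,n)\Big\|\sum_{|\alpha|=m}a_\alpha z^\alpha\Big\|_{U_p}
\]
for all $m$-homogeneous polynomials on $\CC^n$. Neither this constant nor the Bohr radius is
changed by a dilation of the ball. For $p=\infty$, where $U_\infty=\overline\DD^n$, it is the Sidon
constant studied in \cite{DFOOS}. The next lemma is well known.

\begin{lemma}\label{LEMMONO}
If $1\le p<q\le\infty$, then $\chi_p(m,n)\le\chi_q(m,n)$ and $K_{n,p}\ge K_{n,q}$.
\end{lemma}

\begin{proof}
Let $x\in U_p$ have positive coordinates. Write $x_j=d_jy_j$ with $y_j=x_j^{p/q}$ and
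$d_j=x_j^{1-p/q}$. Then $y\in U_q$, and by H\"older's inequality the diagonal map
$D:z\mapsto(d_jz_j)$ sends $U_q$ into $U_p$. Apply the inequality which defines $\chi_q(m,n)$ to
$P\circ D$ at the point $y$, and the one which defines $K_{n,q}$ at the point $K_{n,q}\,y$.
\end{proof}

For $x$ with nonnegative coordinates, put $h_k(x)=\sum_{|\alpha|=k}x^{2\alpha}$.

\begin{lemma}\label{LEMH}
If $p\ge4$, $x\in U_p$ has nonnegative coordinates and $0\le k\le n^{1/4}$, then
$h_k(x)\le e\,n^k/k!$.
\end{lemma}

\begin{proof}
We have $\sum_jx_j^2\le n$ and $\max_jx_j^2\le\sqrt n$. Hence
$\sum_jx_j^{2l}\le n(\sqrt n)^{l-1}$ for $l\ge1$. It follows that the series
\[
\sum_kh_k(x)s^k=\exp\Big(\sum_{l\ge1}\frac{s^l}l\sum_jx_j^{2l}\Big)
\]
is dominated, coefficient by coefficient, by $(1-s\sqrt n)^{-\sqrt n}$. Therefore
\[
h_k(x)\le\frac{n^k}{k!}\prod_{l<k}\Big(1+\frac l{\sqrt n}\Big)\le\frac{n^k}{k!}\,e^{k^2/\sqrt n}.
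\qedhere
\]
\end{proof}

By Lemma \ref{LEMMONO} and \cite[Theorem C]{PT}, the constant $\chi_p(m,n)$ is at most a fixed
power of $m$ times $\sqrt{n^{m-1}/m!}$ when $n\ge m^2$. For finite $p$ and large $n$, no such
power is needed.

\begin{corollary}\label{CORPOL}
For $2\le p<\infty$ and $2\le m\le n^{1/(4p)}$,
\[
\frac c{\sqrt{\log m}}\sqrt{\frac{n^{m-1}}{m!}}\le\chi_p(m,n)\le e^{Cp}\sqrt{\frac{n^{m-1}}{m!}} .
\]
\end{corollary}

\begin{proof}
Let $q=\max(p,4)$, so that $m\le n^{1/(2q)}$. By Lemma \ref{LEMMONO}, it suffices to prove the
upper bound for $\chi_q(m,n)$. Let $P=\sum_{|\alpha|=m}a_\alpha z^\alpha$ and let $x\in U_q$ have
nonnegative coordinates. By the Cauchy--Schwarz inequality,
\[
\sum_\alpha|a_\alpha|x^\alpha
=\frac1m\sum_jx_j\sum_{\alpha:\,\alpha_j\ge1}\alpha_j|a_\alpha|x^{\alpha-e_j}
\le\frac{h_{m-1}(x)^{1/2}}m\sum_jx_j\|\partial_jP\|_2 .
\]
Theorem \ref{THMMIXED} and Lemma \ref{LEMH} bound the last expression by
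$e^{Cq}\sqrt{n^{m-1}/m!}\,\|P\|_{U_q}$.

For the lower bound, apply Lemma \ref{LEMKSZ} with $c_\alpha=1/\alpha!$ for $|\alpha|=m$ and
$\sigma^2=n^m/m!$. The resulting polynomial has supremum at most $C\sigma\sqrt{n\log m}$ on
$U_p\subset U_2$. The sum of the moduli of its terms at $(1,\dots,1)$ equals $\sigma^2$.
\end{proof}

\section{Application: the second term of the Bohr radius}\label{SECBOHR}

We now prove Theorem \ref{THMBOHR}. Throughout this section, $L=\lceil10\log n\rceil$ and $n$ is
large in terms of $p$.

\subsection*{The lower bound}
By Lemma \ref{LEMMONO} we may assume $p\ge4$. About $\sqrt{\log n}$ degrees contribute equally to the
majorant series, so summing Corollary \ref{CORPOL} over $m$ would lose a multiple of $\log\log n$.
We apply Theorem \ref{THMMIXED} to all these degrees at once. Put
\[
t=\log n-C_1p,\qquad r=\sqrt{t/n},
\]
where the absolute constant $C_1>0$ is chosen below. For large $n$ we have $t\ge\frac12\log n$ and
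$2L\le n^{1/(2p)}$.

Let $\omega=\sum_\alpha b_\alpha z^\alpha$ be holomorphic in the interior of $U_p$, with
$|\omega|\le1$ and $\omega(0)=0$. Let $x\in U_p$ have nonnegative coordinates. We claim that
\begin{equation}\label{EQTHIRD}
\sum_\alpha|b_\alpha|(rx)^\alpha\le\frac13 .
\end{equation}

Consider first the terms with $|\alpha|\le L$. The polynomial
\[
P(z)=\sum_\alpha a_\alpha z^\alpha:=\sum_{|\alpha|\le2L}\Big(1-\frac{|\alpha|}{2L}\Big)b_\alpha z^\alpha
\]
is the average of the functions $\omega(e^{i\theta}z)$ against a Fej\'er kernel, so
$\|P\|_{U_p}\le1$. Also $|b_\alpha|\le2|a_\alpha|$ for $|\alpha|\le L$. By the Cauchy--Schwarz
inequality,
\begin{align*}
\sum_{1\le|\alpha|\le L}|b_\alpha|(rx)^\alpha
&\le2r\sum_jx_j\sum_{|\alpha|\le L,\ \alpha_j\ge1}\alpha_j|a_\alpha|\,\frac{(rx)^{\alpha-e_j}}{|\alpha|}\\
&\le2r\Big(\sum_jx_j\|\partial_jP\|_2\Big)\Big(\sum_{k=0}^{L-1}\frac{r^{2k}h_k(x)}{(k+1)^2}\Big)^{1/2}.
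\end{align*}
Theorem \ref{THMMIXED} bounds the sum over $j$ by $e^{Cp}\sqrt{2L}$. Lemma \ref{LEMH} bounds the sum
over $k$ by
\[
e\sum_{k\ge0}\frac{t^k}{k!\,(k+1)^2}\le2e\sum_{k\ge0}\frac{t^k}{(k+2)!}\le\frac{2e^{t+1}}{t^2}.
\]
Since $L/t\le22$, it follows that
\[
\sum_{|\alpha|\le L}|b_\alpha|(rx)^\alpha\le Ce^{Cp}\sqrt{\frac Lt}\sqrt{\frac{e^t}n}
\le Ce^{Cp-C_1p/2}.
\]
The constants $C$ here do not depend on $C_1$. We choose $C_1$ so that the last expression is at
most $1/6$.

For the remaining terms, note that the interior of $U_p$ contains $\DD^n$, so that
$\sum_\alpha|b_\alpha|^2\le1$. Moreover $2r^2x_j^2\le2t/\sqrt n\le1/2$. Hence
\[
\Big(\sum_{|\alpha|>L}|b_\alpha|(rx)^\alpha\Big)^2
\le\sum_{k>L}r^{2k}h_k(x)
\le2^{-L}\prod_j\frac1{1-2r^2x_j^2}
\le2^{-L}e^{4t}\le\frac1{n^2}.
\]
This proves \eqref{EQTHIRD}.

Now let $f$ be a nonconstant polynomial with $\|f\|_{U_p}\le1$, and let $a=f(0)$, so that $|a|<1$.
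The claim applies to $\omega=(f-a)/(1-\overline af)$, and
\[
f=a+(1-|a|^2)\sum_{k\ge1}(-\overline a)^{k-1}\omega^k .
\]
Majorant series are subadditive and submultiplicative. So the majorant series of $f$ at $rx$ is
at most
\[
|a|+(1-|a|^2)\sum_{k\ge1}3^{-k}=|a|+\frac{1-|a|^2}2\le1 .
\]
Thus $K_{n,p}\ge r$, that is, $nK_{n,p}^2\ge\log n-C_1p$.

\subsection*{The upper bound}
Here too we use all degrees together. Put
\[
t=\log n+\log\log\log n+C_2,\qquad r=\sqrt{t/n},
\]
and let $c_\alpha=r^{|\alpha|}/\alpha!$ for $|\alpha|\le L$. On $U_2$ we have
$\sum_\alpha|c_\alpha z^\alpha|^2\le e^{r^2|z|^2}\le e^t$. Lemma \ref{LEMKSZ} gives a polynomial
$P=\sum_\alpha\varepsilon_\alpha c_\alpha z^\alpha$ with
\[
\|P\|_{U_p}\le\|P\|_{U_2}\le Ce^{t/2}\sqrt{n\log\log n}=Ce^{-C_2/2}\,e^t .
\]
For large $n$ we have $L\ge2t$. By Markov's inequality for a Poisson variable of mean $t$, the
majorant series of $P$ at the point $(r,\dots,r)\in rU_p$ is then
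\[
\sum_{k\le L}\frac{t^k}{k!}\ge\frac{e^t}2 .
\]
If the absolute constant $C_2$ is large enough, this exceeds $\|P\|_{U_p}$. Hence $K_{n,p}<r$, and
Theorem \ref{THMBOHR} is proved. This last argument is also valid for $p=\infty$.
\qed

\begin{thebibliography}{99}

\bibitem{Aiz} L. Aizenberg, \emph{Multidimensional analogues of Bohr's theorem on power series},
Proc. Amer. Math. Soc. \textbf{128} (2000), 1147--1155.

\bibitem{BCL} K. Ball, E. A. Carlen and E. H. Lieb, \emph{Sharp uniform convexity and smoothness
inequalities for trace norms}, Invent. Math. \textbf{115} (1994), 463--482.

\bibitem{Bay} F. Bayart, \emph{Hardy spaces of Dirichlet series and their composition operators},
Monatsh. Math. \textbf{136} (2002), 203--236.

\bibitem{BPS} F. Bayart, D. Pellegrino and J. B. Seoane-Sep\'ulveda, \emph{The Bohr radius of the
$n$-dimensional polydisk is equivalent to $\sqrt{(\log n)/n}$}, Adv. Math. \textbf{264} (2014),
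726--746.

\bibitem{Blei} R. C. Blei, \emph{Fractional Cartesian products of sets}, Ann. Inst. Fourier
(Grenoble) \textbf{29} (1979), 79--105.

\bibitem{Boas} H. P. Boas, \emph{Majorant series}, J. Korean Math. Soc. \textbf{37} (2000),
321--337.

\bibitem{BK} H. P. Boas and D. Khavinson, \emph{Bohr's power series theorem in several variables},
Proc. Amer. Math. Soc. \textbf{125} (1997), 2975--2979.

\bibitem{DF} A. Defant and L. Frerick, \emph{The Bohr radius of the unit ball of $\ell_p^n$},
J. Reine Angew. Math. \textbf{660} (2011), 131--147.

\bibitem{DFOOS} A. Defant, L. Frerick, J. Ortega-Cerd\`a, M. Ouna\"{\i}es and K. Seip, \emph{The
Bohnenblust--Hille inequality for homogeneous polynomials is hypercontractive}, Ann. of Math. (2)
\textbf{174} (2011), 485--497.

\bibitem{Kno} H. Knothe, \emph{Contributions to the theory of convex bodies}, Michigan Math. J.
\textbf{4} (1957), 39--52.

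\bibitem{McC} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math.
\textbf{128} (1997), 153--179.

\bibitem{NSV} F. Nazarov, M. Sodin and A. Volberg, \emph{Local dimension-free estimates for volumes
of sublevel sets of analytic functions}, Israel J. Math. \textbf{133} (2003), 269--283.

\bibitem{PT} D. M. Pellegrino and E. V. Teixeira, \emph{Polynomial growth of complex polynomial
Bohnenblust--Hille constants}, arXiv:2608.16584 (2026).

\bibitem{Tal} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures},
Geom. Funct. Anal. \textbf{6} (1996), 587--600.

\bibitem{Wei} F. B. Weissler, \emph{Logarithmic Sobolev inequalities and hypercontractive estimates
on the circle}, J. Funct. Anal. \textbf{37} (1980), 218--234.

\end{thebibliography}

\end{document}
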